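\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newenvironment{pf}[1]{\par\noindent{\bf Proof of #1.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Dmitriev--Dynkin theorem for the whole\\ Laplacian spectrum of a digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the arguments of the nonzero Laplacian eigenvalues of any
weighted digraph are majorized by those of a directed cycle. If the
Laplacian matrix has $r$ nonzero eigenvalues, then the arguments of any $k$
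of them add up to at most $\pi k(r-k)/(2r+2)$. For $1\le k<r$, the bound is
attained only by the cycle on $r+1$ vertices with equal arc weights, up to
isolated vertices. The case $k=1$ is the sector theorem of Dmitriev and
Dynkin. The other cases restrict the eigenvalues jointly. They imply that a
digraph on $n$ vertices has fewer than $4\theta n/\pi$ nonzero eigenvalues
within an angle $\theta$ of the imaginary axis, and they give new sharp
necessary conditions on the spectra of nonnegative matrices. The proof
compares the eigenvalues with the zeros of a polynomial that counts spanning
converging trees and has log-concave coefficients.
\medskip

\noindent{\em AMS classification:\/} 05C50; 15A18; 15B48; 15B51
\medskip

\noindent{\em Keywords:} Weighted digraph; Laplacian matrix; Eigenvalue
localization; Majorization; Matrix-tree theorem; Log-concavity; Phases of a
matrix; Nonnegative inverse eigenvalue problem
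\end{abstract}

\section{Introduction}

By a theorem of Dmitriev and Dynkin \cite{DD}, every nonzero eigenvalue
$\lambda$ of the Laplacian matrix of a weighted digraph on $n$ vertices
satisfies
\begin{equation}\label{eDD}
|\arg\lambda|\le\frac\pi2-\frac\pi n,
\end{equation}
and the directed cycle attains this bound.

Karpelevich \cite{Kar} went on to find the exact region filled by the
eigenvalues of stochastic matrices of order $n$ (see \cite{VG} for a recent
proof). Kellogg and Stephens \cite{KS} showed that $n$ in (\ref{eDD}) can be
replaced by the length of a longest cycle. Chebotarev and Agaev developed the
description of the Laplacian matrix by spanning forests \cite{CA} and then
studied the location of its eigenvalues when the arc weights are bounded
\cite{AC}. The latter problem is still under investigation \cite{Ch26}.

These localization results restrict one eigenvalue at a time. They do not say
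how many eigenvalues of the same digraph can lie near the boundary of the
admissible region. For undirected graphs, questions about several eigenvalues
are answered by sharp bounds on partial sums, such as the Grone--Merris--Bai
theorem \cite{Bai} and Brouwer's inequality \cite{KT}. For digraphs, the
standard joint restrictions are polynomial inequalities between traces of
powers \cite{LL,Jo} or between the coefficients of the characteristic
polynomial \cite{Ho}.

In this paper, we extend (\ref{eDD}) to the whole spectrum. We show that any
$k$ nonzero Laplacian eigenvalues of a weighted digraph on $n$ vertices,
counted with multiplicity, satisfy
\[
\arg\lambda_1+\dots+\arg\lambda_k\le\sum_{j=1}^k\Bigl(\frac\pi2-\frac{\pi j}n\Bigr).
\]
The terms on the right are the $k$ largest arguments of the eigenvalues of
the directed cycle. Thus one digraph is extremal for all $k$, and we prove
that it is the only extremal one when $k\le n-2$. If zero is a multiple
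eigenvalue, the bound improves accordingly (Theorem~\ref{tMain}). To our
knowledge, these inequalities are new for every $k$ with $2\le k\le(n-1)/2$;
the remaining values of $k$ follow by complex conjugation.

The proof rests on a polynomial other than the characteristic one. After the
digraph has been balanced by its stationary distribution, let $A$ be its
Laplacian matrix with the last row and column removed, and put
\[
\Delta(t)=\det(A+tA^{T}).
\]
The zeros of $\Delta$ lie on the unit circle and control the arguments of the
eigenvalues. This step uses the known theory of phases of matrices
\cite{HS,WCKQ,WMCQ}. The coefficients of $\Delta$ count spanning trees, and
they are log-concave by a recent theorem of Gao and Yuan \cite{GY}. We prove
both facts in the form we need. The new link between them is a sharp
majorization theorem for the zeros of an arbitrary polynomial with
log-concave coefficients (Theorem~\ref{tPoly}).

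Sections~\ref{sNot} and~\ref{sPre} contain the notation and the known results
that we use. We then study the polynomial $\Delta$ (Section~\ref{sTree}),
locate the zeros of polynomials with log-concave coefficients
(Section~\ref{sPoly}), prove the main inequalities (Section~\ref{sMain}),
determine the extremal digraphs (Section~\ref{sEq}), and derive consequences
for Laplacian and nonnegative matrices (Section~\ref{sCor}).

\section{Notation}\label{sNot}

\subsection{Graph definitions}

Let $\G$ be a digraph without loops on the vertex set $\{1,\dots,n\}$, with
arc set $E\ne\varnothing$. Each arc $(u,v)$ has a weight $w_{uv}>0$, and
$w_{uv}=0$ if $(u,v)\notin E$. The weight of a subgraph is the product of the
weights of its arcs.

An {\em in-forest\/} is a spanning subgraph without directed cycles in which
every outdegree is $0$ or $1$. The vertices of outdegree $0$ are its {\em
roots}, and its weak components are trees {\em converging\/} to the roots. We
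write $\sigma_k$ for the total weight of the in-forests with $k$ arcs. As in
\cite{CA}, the least number $d$ of trees in an in-forest is called the {\em
in-forest dimension\/} of $\G$. We put
\[
r=n-d.
\]
If $\G$ is strongly connected, then $d=1$.

A weighted digraph is {\em balanced\/} if at every vertex the entering arcs
and the leaving arcs have the same total weight. A {\em uniform cycle\/} is a
directed cycle whose arcs have equal weights.

\subsection{Matrix definitions}

The {\em Laplacian matrix\/} $L=L(\G)$ has off-diagonal entries $-w_{uv}$ and
zero row sums. The vector of ones is denoted by $\one$. Eigenvalues and zeros
are always counted with multiplicity. For $z\in\C\setminus(-\infty,0]$, we
take $\arg z$ in $(-\pi,\pi)$.

Let $x,y\in\R^r$ be arranged in nonincreasing order. We write $x\prec y$, and
say that $y$ {\em majorizes\/} $x$, if
\[
x_1+\dots+x_k\le y_1+\dots+y_k,\qquad k=1,\dots,r,
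\]
with equality for $k=r$. Equivalently, $\sum f(x_j)\le\sum f(y_j)$ for all
convex functions $f$ \cite{MOA}. Hence majorization is preserved when lists
are concatenated. A list is {\em symmetric\/} if $x_{r+1-j}=-x_j$ for all $j$.
The sum of the first $k$ terms of a symmetric list equals the sum of its first
$r-k$ terms.

Define the symmetric list $\gamma^{(r)}=(\gamma_1,\dots,\gamma_r)$ by
\begin{equation}\label{eGamma}
\gamma_j=\frac\pi2-\frac{\pi j}{r+1},\qquad\text{so that}\qquad
\sum_{j=1}^k\gamma_j=\frac{\pi k(r-k)}{2(r+1)}.
\end{equation}
The cycle on $r+1$ vertices with unit weights has the nonzero Laplacian
eigenvalues $1-e^{-2\pi ij/(r+1)}$, $j=1,\dots,r$. Their arguments are the
numbers $\gamma_j$.

Write a complex $r\times r$ matrix as $A=H+iK$ with $H$ and $K$ Hermitian. We
call $A$ {\em accretive\/} if $H$ is positive definite. In this case, the
{\em phases\/} of $A$ are the numbers
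\[
\frac\pi2>\psi_1(A)\ge\dots\ge\psi_r(A)>-\frac\pi2
\]
whose tangents are the eigenvalues of $H^{-1}K$. They depend continuously on
$A$, and their list is denoted by $\psi(A)$. Since
$A+tA^*=(1+t)H+i(1-t)K$, we have
\begin{equation}\label{eDet}
\det(A+tA^*)=\det H\,\prod_{j=1}^r
\frac{e^{i\psi_j(A)}+te^{-i\psi_j(A)}}{\cos\psi_j(A)}.
\end{equation}
So the zeros of this polynomial are the numbers $-e^{2i\psi_j(A)}$, and they
determine the phases. If $A$ is real, it follows that $\psi(A)$ is symmetric
and that $\psi(A^T)=\psi(A)$.

\section{Preliminaries}\label{sPre}

We need one result on forests, one on volumes, and one on phases. The first
is due to Fiedler and Sedl\'a\v cek \cite{FS}; its case with a single root is
the matrix-tree theorem of Tutte \cite{Tu}. It remains valid if parallel arcs
are allowed and their weights are added in $L$.

\begin{thm}\label{tFS}
The minor of $L$ obtained by deleting the rows and columns indexed by a set
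$\mathcal J$ of vertices equals the total weight of the in-forests whose set
of roots is $\mathcal J$.
\end{thm}

It follows that $L$ has exactly $r=n-d$ nonzero eigenvalues and that their
product is $\sigma_{n-d}$ \cite[Corollaries 1 and 2]{CA}. They have positive
real parts by Ger\v sgorin's theorem. If $\G$ is strongly connected, then
\begin{equation}\label{eStat}
p^TL=0,\qquad p^T\one=1,\qquad p_u>0\quad(u=1,\dots,n),
\end{equation}
where $p_u$ is proportional to the total weight of the spanning trees
converging to $u$. This is the Markov chain tree theorem; see
\cite[Proposition~9 and Section~8]{CA}.

The second result combines Minkowski's theorem on mixed volumes with the
Alexandrov--Fenchel inequality \cite[Sections 5.1 and 7.3]{Sch}.

\begin{thm}\label{tAF}
Let $\mathcal K$ and $\mathcal K'$ be nonempty compact convex sets in a real
vector space of dimension $h$. Then for $s,s'\ge0$,
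\[
\vol(s\mathcal K+s'\mathcal K')=\sum_{j=0}^h\binom hjV_j\,s^j(s')^{h-j},
\]
where $V_j\ge0$ and $V_j^2\ge V_{j-1}V_{j+1}$ for $0<j<h$.
\end{thm}

Phases go back to Horn and Steinberg \cite{HS}. Their behavior under
compression and multiplication was studied by Furtado and Johnson \cite{FJ}
and by Wang, Chen, Khong and Qiu \cite{WCKQ}. Let $A$ be accretive and let $X$
be an $r\times k$ matrix of rank $k$. Then $X^*AX$ is accretive, and the
Courant--Fischer theorem for the quotient $x^*Kx/x^*Hx$ gives
\begin{equation}\label{eInt}
\psi_{r-k+j}(A)\le\psi_j(X^*AX)\le\psi_j(A),\qquad j=1,\dots,k.
\end{equation}
In particular, congruent matrices have the same phases. Also, $\psi_1(A)$ is
the maximum of $\arg(x^*Ax)$ over $x\ne0$.

The next lemma is a form of the product theorem of \cite{WCKQ}. We include the
proof, because we shall examine its case of equality.

\begin{lem}\label{lProd}
Let $A$ and $B$ be accretive $r\times r$ matrices. Then $B^{-1}A$ has no
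eigenvalue in $(-\infty,0]$, and any $k$ of its eigenvalues satisfy
\[
\sum_{j=1}^k\arg\mu_j\le\sum_{j=1}^k\bigl(\psi_j(A)-\psi_{r+1-j}(B)\bigr).
\]
\end{lem}

\begin{pf}{Lemma~\ref{lProd}}
If $Ax=\mu Bx$ with $x\ne0$, then $\mu=x^*Ax/x^*Bx$ is a quotient of two
numbers with positive real parts. Hence $\mu\notin(-\infty,0]$.

For accretive $k\times k$ matrices $A_1$ and $B_1$, consider the quantity
\[
\sum_{\mu}\arg\mu-\sum_{j=1}^k\psi_j(A_1)+\sum_{j=1}^k\psi_j(B_1),
\]
where $\mu$ runs over the eigenvalues of $B_1^{-1}A_1$. It is continuous on
the convex set of all such pairs. By (\ref{eDet}) with $t=0$, its values lie in
$2\pi\Z$. It vanishes at $A_1=B_1=I$, so it vanishes identically.

By Schur's theorem, there are an $r\times k$ matrix $X$ of rank $k$ and a
triangular matrix $R$ with diagonal $\mu_1,\dots,\mu_k$ such that
$B^{-1}AX=XR$. Then $R=(X^*BX)^{-1}X^*AX$, and so
\begin{equation}\label{eSum}
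\sum_{j=1}^k\arg\mu_j=\sum_{j=1}^k\psi_j(X^*AX)-\sum_{j=1}^k\psi_j(X^*BX).
\end{equation}
It remains to apply (\ref{eInt}) to $A$ and to $B$.
\end{pf}

\section{The tree polynomial of a balanced digraph}\label{sTree}

In this section, $\G$ is strongly connected and balanced, so $r=n-1$ and the
column sums of $L$ are zero. Let $A$ be $L$ without its last row and column.
For $z\in\C^n$,
\[
z^*(L+L^T)z=\sum_{(u,v)\in E}w_{uv}\,|z_u-z_v|^2.
\]
Taking $z_n=0$, we see that $A$ is accretive. Put
\begin{equation}\label{eDelta}
\Delta(t)=\det(A+tA^T)=\sum_{k=0}^rc_kt^k.
\end{equation}
Note that $c_0=c_r=\det A$.

For each arc $e=(u,v)\in E$, introduce a new {\em reversed arc\/}
$\bar e=(v,u)$ of the same weight, and let $\bar E$ be the set of reversed
arcs. Since $\G$ is balanced, $L^T$ is the Laplacian matrix of the digraph
with arc set $\bar E$. Let $\mathcal T_k$ be the set of spanning trees
converging to $n$ that consist of $r-k$ arcs of $E$ and $k$ arcs of $\bar E$.
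By Theorem~\ref{tFS},
\begin{equation}\label{eCoef}
c_k=\sum_{T\in\mathcal T_k}w(T).
\end{equation}

The polynomial $\Delta$ was introduced by Murasugi and Stoimenow \cite{MS} as
an extension of the Alexander polynomial of a special alternating link. For
such links, log-concavity of the coefficients was proved by Hafner,
M\'esz\'aros and Vidinas \cite{HMV}. The general statement below is due to Gao
and Yuan \cite{GY}. We give a direct proof to keep the paper self-contained,
and claim no priority for the statement or for the use of mixed volumes.

\begin{prop}\label{pLC}
The numbers $c_0,\dots,c_r$ are positive, and $c_k^2\ge c_{k-1}c_{k+1}$ for
$0<k<r$.
\end{prop}

\begin{pf}{Proposition~\ref{pLC}}
Grow a converging tree from the root $n$ by adding one vertex at a time. By
strong connectivity, each nonempty proper set of vertices is entered by an arc
of $E$ and also by an arc of $\bar E$. So at each of the $r$ steps we may use
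an arc of either kind. Thus $\mathcal T_k\ne\varnothing$ and $c_k>0$.

Let $m=|E|$, and regard a vector $y\in\R^{E\cup\bar E}$ as an assignment of
lengths to the $2m$ arcs. For $x\in\R^n$ with $x_n=0$, define
$\nabla x\in\R^{E\cup\bar E}$ by $(\nabla x)_f=x_u-x_v$ for each arc
$f=(u,v)$. These vectors form a subspace of dimension $r$. Let $W$ be the
quotient of $\R^{E\cup\bar E}$ by this subspace, and let $\kappa$ be the
quotient map. The dimension of $W$ is $h=2m-r$.

Let $T$ be a spanning tree converging to $n$. For every $y$ there is a unique
$x$ such that $y-\nabla x$ vanishes on $T$, and $x$ is integral if $y$ is. So
$\kappa$ maps the coordinate subspace $\{y:y_f=0\text{ for }f\in T\}$
bijectively onto $W$, and it maps the integer points of this subspace onto
$\kappa(\Z^{E\cup\bar E})$. Normalize the volume in $W$ so that the latter
lattice has covolume $1$. Then all these bijections preserve volume. Put
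\[
O_T=\{y\ge0:\ y_f=0\text{ for }f\in T\}.
\]

We claim that the sets $\kappa(O_T)$ cover the image of the nonnegative
orthant and overlap only in sets of volume zero. Given $y\ge0$, let $x_u$ be
the length of a shortest path from $u$ to $n$. Then $y-\nabla x$ is
nonnegative and vanishes on a tree of shortest paths converging to $n$. This
proves the covering. Now let $y\in O_T$ and $y-\nabla x\in O_{T'}$. Then
$\nabla x\le0$ on $T$, which gives $x\le0$, and $\nabla x\ge0$ on $T'$, which
gives $x\ge0$. Hence $x=0$, and
$\kappa(O_T)\cap\kappa(O_{T'})=\kappa(O_T\cap O_{T'})$. For $T\ne T'$, this
set has dimension less than $h$, and the claim follows.

Consider the linear forms
\[
\alpha(y)=\sum_{e\in E}w_ey_e,\qquad \alpha'(y)=\sum_{e\in E}w_ey_{\bar e}.
\]
Since $\G$ is balanced, both vanish on every $\nabla x$. Let $\mathcal K$ be
the image under $\kappa$ of the simplex $\{y\ge0:\alpha(y)\le1,\ \alpha'(y)=0\}$,
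and let $\mathcal K'$ be the image of
$\{y\ge0:\alpha(y)=0,\ \alpha'(y)\le1\}$. Then
\[
s\mathcal K+s'\mathcal K'=\kappa\bigl(\{y\ge0:\ \alpha(y)\le s,\ \alpha'(y)\le s'\}\bigr).
\]
By the claim, the volume of this set is the sum over $T$ of the volumes of
the sets $\{y\in O_T:\alpha(y)\le s,\ \alpha'(y)\le s'\}$. For
$T\in\mathcal T_k$, such a set is a product of two simplices of dimensions
$m-r+k$ and $m-k$. Its volume is
\[
\frac{s^{m-r+k}}{(m-r+k)!}\cdot\frac{(s')^{m-k}}{(m-k)!}\cdot
\frac{w(T)}{\prod_{e\in E}w_e^2}.
\]
Comparing with Theorem~\ref{tAF} and using (\ref{eCoef}), we find
\[
c_k=h!\,V_{m-r+k}\prod_{e\in E}w_e^2,\qquad k=0,\dots,r.
\]
The required inequalities now follow from Theorem~\ref{tAF}.
\end{pf}

\section{Polynomials with log-concave coefficients}\label{sPoly}

Obrechkoff \cite{Ob} and Eremenko and Fryntov \cite{EF} bounded the angular
distribution of the zeros of polynomials with nonnegative coefficients. That
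class contains $1+t^r$, whose zeros are too close to the positive axis for our
purpose. We show that for log-concave coefficients the extremal polynomial is
$1+t+\dots+t^r$. The idea is to write the polynomial as the determinant of a
pencil of two bidiagonal matrices and to estimate their phases.

For $b\in\R^{r-1}$, let $N_b$ be the $r\times r$ matrix with
$b_1,\dots,b_{r-1}$ on the superdiagonal and zeros elsewhere. We write $N$ for
$N_{\one}$.

\begin{lem}\label{lBi}
If $b\in[0,1]^{r-1}$, then $I-N_b$ is accretive and
\[
\psi(I-N_b)\prec\gamma^{(r)}=\psi(I-N).
\]
If $b\ne\one$, then the inequalities between the partial sums are strict for
$k=1,\dots,r-1$.
\end{lem}

\begin{pf}{Lemma~\ref{lBi}}
Let $x_1\ge\dots\ge x_r$ be the eigenvalues of $M_b=N_b+N_b^T$. For $b=\one$,
this is the adjacency matrix of a path, and its eigenvalues are
\[
y_j=2\cos\frac{\pi j}{r+1}=2\sin\gamma_j,\qquad j=1,\dots,r.
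\]
Changing the signs of some $b_j$ amounts to conjugating $M_b$ by a diagonal
matrix with entries $\pm1$. Hence the list $x$ is symmetric. Moreover, $M_b$
is a convex combination of the matrices $M_\varepsilon$,
$\varepsilon\in\{-1,1\}^{r-1}$, all of which have the spectrum $y$. The sum of
the $k$ largest eigenvalues is a convex function of a symmetric matrix, so
$x\prec y$. In particular, $x_1<2$, and $I-N_b$ is accretive.

Put $g(s)=\arcsin(s/2)$. For $t>0$, a diagonal similarity transforms
$(1+t)I-N_b-tN_b^T$ into $(1+t)I-\sqrt t\,M_b$. Since $x$ is symmetric, we get
\begin{align*}
\det\bigl((I-N_b)+t(I-N_b)^T\bigr)^2
&=\prod_{j=1}^r\bigl((1+t)^2-tx_j^2\bigr)\\
&=\prod_{j=1}^r\bigl(t+e^{2ig(x_j)}\bigr)\bigl(t+e^{-2ig(x_j)}\bigr).
\end{align*}
By (\ref{eDet}), $\psi_j(I-N_b)=g(x_j)$. In particular,
$\psi_j(I-N)=g(y_j)=\gamma_j$.

Both lists of phases are symmetric, so it suffices to compare their partial
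sums for $1\le k\le r/2$. Then $x_j,y_j\in[0,2)$ for $j\le k$, and $g$ is
increasing and strictly convex on this interval. Therefore
\[
\sum_{j=1}^k\bigl(g(y_j)-g(x_j)\bigr)\ge\sum_{j=1}^kg'(x_j)(y_j-x_j)\ge0.
\]
The last step is summation by parts, using $g'(x_1)\ge\dots\ge g'(x_k)>0$ and
$x\prec y$. If $b\ne\one$, then $x_1<y_1$ by the Perron--Frobenius theorem,
and the first inequality is strict.
\end{pf}

\begin{thm}\label{tPoly}
Let $c_0,\dots,c_r$ be positive numbers with $c_j^2\ge c_{j-1}c_{j+1}$ for
$0<j<r$. Then any $k$ zeros $t_1,\dots,t_k$ of $\sum_{j=0}^rc_jt^j$ satisfy
\[
\sum_{j=1}^k\arg(-t_j)\le2\sum_{j=1}^k\gamma_j=\frac{\pi k(r-k)}{r+1}.
\]
If equality holds for some $k\in\{1,\dots,r-1\}$, then $c_0,\dots,c_r$ is a
geometric progression.
\end{thm}

\begin{pf}{Theorem~\ref{tPoly}}
Put $q_j=c_j/c_{j-1}$, so that $q_1\ge\dots\ge q_r>0$. Let
$C=\diag(q_1,\dots,q_r)$ and $B=C(I-N^T)$. We claim that
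\begin{equation}\label{ePencil}
c_0\det\bigl((I-N)+tB\bigr)=\sum_{j=0}^rc_jt^j.
\end{equation}
For $t>0$, consider the digraph on the vertices $0,1,\dots,r+1$ in which each
vertex $u\in\{1,\dots,r\}$ sends an arc of weight $1$ to $u+1$ and an arc of
weight $tq_u$ to $u-1$. Deleting the rows and columns $0$ and $r+1$ from its
Laplacian matrix leaves $(I-N)+tB$. There are $r+1$ in-forests with roots $0$
and $r+1$. In the one numbered $j\in\{0,\dots,r\}$, the vertices $1,\dots,j$
point to the left and the vertices $j+1,\dots,r$ point to the right. Its
weight is $t^jq_1\cdots q_j=t^jc_j/c_0$. So (\ref{ePencil}) follows from
Theorem~\ref{tFS}.

Next,
\[
C^{-1/2}BC^{-1/2}=(I-N_b)^T,\qquad\text{where}\quad b_j=\sqrt{q_{j+1}/q_j}\le1.
\]
By Lemma~\ref{lBi}, $B$ is accretive and $\psi(B)=\psi(I-N_b)\prec\gamma^{(r)}$.
By (\ref{ePencil}), the numbers $-t_j$ are eigenvalues of $B^{-1}(I-N)$. Since
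$\psi(B)$ is symmetric, Lemma~\ref{lProd} gives
\[
\sum_{j=1}^k\arg(-t_j)\le\sum_{j=1}^k\bigl(\psi_j(I-N)+\psi_j(B)\bigr)
\le2\sum_{j=1}^k\gamma_j.
\]
If equality holds and $1\le k\le r-1$, then $b=\one$ by Lemma~\ref{lBi}. This
means that all $q_j$ are equal.
\end{pf}

\section{The arguments of the Laplacian eigenvalues}\label{sMain}

We can now state the main result.

\begin{thm}\label{tMain}
Let $\G$ be a weighted digraph on $n$ vertices with in-forest dimension $d$,
and let $r=n-d$. Let $\varphi_1\ge\dots\ge\varphi_r$ be the arguments of the
nonzero eigenvalues of $L(\G)$. Then $\varphi\prec\gamma^{(r)}$, that is,
\begin{equation}\label{eMain}
\varphi_1+\dots+\varphi_k\le\frac{\pi k(r-k)}{2(r+1)},\qquad k=1,\dots,r.
\end{equation}
\end{thm}

Since $r\le n-1$ and the right-hand side increases with $r$, this contains the
inequality given in the introduction. The passage from $L$ to a balanced
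digraph in the first step below was used to define the phases of a Laplacian
matrix in \cite{WMCQ}.\medskip

\begin{pf}{Theorem~\ref{tMain}}
The matrix $L$ is real, so the list $\varphi$ is symmetric and has sum zero.

{\em Step 1. Strongly connected digraphs.} Here $r=n-1$. Take $p$ from
(\ref{eStat}) and put $D=\diag(p)$. The matrix $DL$ has zero row and column
sums. It is the Laplacian matrix of a strongly connected balanced digraph
$\G'$, which has the arcs of $\G$ with the weights $p_uw_{uv}$. Let $A$ be $DL$
without its last row and column.

Let $Y$ consist of the first $r$ columns of $I-\one p^T$. These columns form a
basis of the subspace $\{z:p^Tz=0\}$, which is invariant under $L$ and
complementary to the span of $\one$. Hence $LY=Y\Lambda$ for an $r\times r$
matrix $\Lambda$ whose eigenvalues are the nonzero eigenvalues of $L$. The
matrix $B=Y^TDY$ is positive definite, so its phases are zero. Because $DL$
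has zero row and column sums,
\begin{equation}\label{eAB}
A=Y^TDLY=B\Lambda.
\end{equation}
Thus $\Lambda=B^{-1}A$, and Lemma~\ref{lProd} gives
$\sum_{j\le k}\varphi_j\le\sum_{j\le k}\psi_j(A)$.

By (\ref{eDet}), the tree polynomial (\ref{eDelta}) of $\G'$ has the zeros
$t_j=-e^{2i\psi_j(A)}$, and $\arg(-t_j)=2\psi_j(A)$. By Proposition~\ref{pLC},
this polynomial satisfies the hypothesis of Theorem~\ref{tPoly}. We conclude
that
\begin{equation}\label{eChain}
\sum_{j=1}^k\varphi_j\le\sum_{j=1}^k\psi_j(A)\le\sum_{j=1}^k\gamma_j,
\qquad k=1,\dots,r.
\end{equation}

{\em Step 2. Arbitrary digraphs.} After a renumbering of the vertices, $L$ is
block triangular, with one diagonal block for each strong component. Let $M$
be such a block, of order $\nu$. By the Perron--Frobenius theorem, $Mz=sz$ for
some positive vector $z$ and some real $s$. Here $s\ge0$, since $s$ is an
eigenvalue of $L$. With $Z=\diag(z)$, the matrix
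\[
L'=Z^{-1}MZ-sI
\]
is the Laplacian matrix of a strongly connected digraph on $\nu$ vertices. By
Step~1, the arguments of its $\nu-1$ nonzero eigenvalues are majorized by
$\gamma^{(\nu-1)}$. (For $\nu=1$ both lists are empty.)

Adding $s$ to a conjugate pair of eigenvalues of $L'$ does not increase the
absolute value of their arguments, and real eigenvalues keep the argument
zero. So the arguments of the $\nu-1$ shifted eigenvalues are still majorized
by $\gamma^{(\nu-1)}$. If $s>0$, then $M$ has one further nonzero eigenvalue,
namely $s$, and its argument forms the list $\gamma^{(1)}=(0)$.

It follows that there are positive integers $r_1,\dots,r_l$ with sum $r$ such
that
\begin{equation}\label{eConcat}
\varphi\prec\bigl(\gamma^{(r_1)},\dots,\gamma^{(r_l)}\bigr).
\end{equation}
Let $b\in\{0,1\}^{r-1}$ have its zeros in the positions
$r_1,\ r_1+r_2,\ \dots,\ r_1+\dots+r_{l-1}$. Then $I-N_b$ is block diagonal,
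and the right-hand side of (\ref{eConcat}) is the list of its phases. By
Lemma~\ref{lBi}, this list is majorized by $\gamma^{(r)}$.
\end{pf}

\begin{rem}{\rm
Majorization cannot be replaced by the termwise inequalities
$\varphi_j\le\gamma_j$, $j\le r/2$. Take the vertex set $\Z/5\Z$, the arcs
$(u,u+1)$ of weight $1$, and the arcs $(u,u+3)$ of small weight
$\varepsilon$. With $\omega=e^{2\pi i/5}$, one eigenvalue is close to
$1-\omega^{-1}$, whose argument is $54^\circ$. Another is
$(1-\omega^{-2})+\varepsilon(1-\omega^{-1})$, whose argument exceeds
$18^\circ$. Thus $\varphi_2>\gamma_2=18^\circ$.
}\end{rem}

\section{The extremal digraphs}\label{sEq}

For $k=r$, both sides of (\ref{eMain}) are zero. Equality for any other $k$
determines the digraph. The case $k=1$ of this statement goes back to
\cite{DD}; see also \cite[Remark~2]{AC}.

\begin{thm}\label{tEq}
Let $1\le k\le r-1$. Equality holds in $(\ref{eMain})$ if and only if $\G$
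consists of a uniform cycle on $r+1$ vertices and $d-1$ isolated vertices.
\end{thm}

\begin{pf}{Theorem~\ref{tEq}}
These digraphs give equality by (\ref{eGamma}). Conversely, suppose that
equality holds. By symmetry, we may assume that $k\le r/2$.

{\em Step 1. Reduction to one component.} By the strict inequalities in
Lemma~\ref{lBi}, we have $l=1$ in (\ref{eConcat}). Since $r\ge2$, no block has
$s>0$, and exactly one block has order greater than $1$. A block $M$ with
$s=0$ has a positive left null vector, and $M\one\ge0$. Hence $M\one=0$, which
means that no arc leaves the component. So $\G$ consists of one strong
component and isolated vertices. We may assume that $\G$ is strongly connected
and that $n=r+1\ge3$. Put $\omega=e^{2\pi i/n}$.

{\em Step 2. The digraph is a cycle.} Both inequalities in (\ref{eChain}) are
equalities for our $k$. By Theorem~\ref{tPoly}, the coefficients of the tree
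polynomial of $\G'$ form a geometric progression. As $c_0=c_r$, they are all
equal. By (\ref{eDet}), this gives $\psi(A)=\gamma^{(r)}$. In particular,
$\arg(\xi^*A\xi)=\gamma_1=\pi/2-\pi/n$ for some $\xi\ne0$. By (\ref{eAB}), the
nonconstant vector $z=Y\xi$ satisfies $\arg(z^*DLz)=\gamma_1$.

The weights of a balanced digraph can be decomposed into directed cycles. So
$DL=\sum_Ca_CL_C$, where $a_C>0$ and $L_C$ is the Laplacian matrix of a cycle
$C$ with unit weights. If $C$ has length $\ell$, then
\[
z^*L_Cz=\sum_{j=1}^{\ell-1}\bigl(1-e^{-2\pi ij/\ell}\bigr)|\hat z_j|^2,
\]
where $\hat z_j$ are the normalized Fourier coefficients of $z$ along $C$. A
nonzero term has argument $\pi/2-\pi j/\ell$. This number lies in
$(-\pi/2,\gamma_1]$, and it equals $\gamma_1$ only if $\ell=n$ and $j=1$. All
other terms must therefore vanish.

Thus, for each $C$, either $z$ is constant on $C$, or $C$ is Hamiltonian and
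the value of $z$ at its $u$th vertex is $c+c'\omega^{-u}$ with $c'\ne0$. The
second case occurs for some $C$, since $z^*DLz\ne0$. Then the entries of $z$
are distinct, so the second case occurs for every $C$. The number $c$ is the
mean of the entries of $z$, and the successor $v$ of a vertex $u$ on $C$ is
determined by $z_v-c=\omega^{-1}(z_u-c)$. Hence all the cycles $C$ coincide,
and $\G$ is a cycle.

{\em Step 3. The weights are equal.} Number the vertices along the cycle.
Then $DL=a(I-U)$, where $a>0$ and $(Uz)_u=z_{u+1}$, with indices modulo $n$.
Let $z^{(j)}$ be the vector with entries $\omega^{-ju}$, so that
$z^{(0)}=\one$. The vectors $z^{(1)},\dots,z^{(r)}$ diagonalize the form
$z^*DLz$, and the corresponding values have the arguments
$\gamma_1,\dots,\gamma_r$. Write $A=H+iK$. Under the identification of $\C^r$
with $\C^n/\C\one$ given by $Y$, the vector $z^{(j)}$ is thus an eigenvector
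of $H^{-1}K$ with eigenvalue $\tan\gamma_j$.

Let $X$ be the matrix from the proof of Lemma~\ref{lProd} for the eigenvalues
of $\Lambda$ with arguments $\varphi_1,\dots,\varphi_k$. By (\ref{eSum}),
(\ref{eInt}) and equality in (\ref{eChain}), we have $\psi_j(X^*AX)=\gamma_j$
for $j\le k$. So the compression of the Hermitian pair $(K,H)$ to the range of
$X$ retains its $k$ largest eigenvalues. Since $\gamma_k>\gamma_{k+1}$, the
equality case of Ky Fan's maximum principle shows that this range is spanned
by the corresponding $k$ eigenvectors. The range of $X$ is invariant under
$\Lambda$. Consequently, the span of $z^{(0)},z^{(1)},\dots,z^{(k)}$ is
invariant under $L$.

Now $Lz^{(j)}=a(1-\omega^{-j})D^{-1}z^{(j)}$. Expand
$1/p_u=\sum_{l\in\Z/n\Z}h_l\,\omega^{-lu}$. Taking $j=1$, we see that $h_l=0$
unless $l\in\{-1,\dots,k-1\}$. Taking $j=k$, we see that $h_l=0$ unless
$l\in\{-k,\dots,0\}$. As $2k<n$, only $h_{-1}$ and $h_0$ can be nonzero. Since
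$p$ is real and $n\ge3$, we get $h_{-1}=\overline{h_1}=0$. So $p$ is constant,
and the arc weights $a/p_u$ of $\G$ are equal.
\end{pf}

\section{Some consequences}\label{sCor}

Let $\lambda_1,\dots,\lambda_r$ be the nonzero eigenvalues of $L$.
Theorem~\ref{tMain} solves every extremal problem for a sum of convex
functions of their arguments.

\begin{cor}\label{cConv}
For every convex function $f$ on $(-\pi/2,\pi/2)$,
\[
\sum_{j=1}^rf(\arg\lambda_j)\le\sum_{j=1}^rf\Bigl(\frac\pi2-\frac{\pi j}{r+1}\Bigr).
\]
In particular,
\[
\sum_{j=1}^r|\arg\lambda_j|\le\frac{\pi\lfloor r^2/4\rfloor}{r+1}<\frac{\pi r}4,
\qquad
\sum_{j=1}^r\Bigl(\frac{\Im\lambda_j}{\Re\lambda_j}\Bigr)^2\le\frac{r(r-1)}3,
\]
and the total weight of the in-forests with the maximum number of arcs
satisfies
\[
\prod_{j=1}^r\Re\lambda_j\le\sigma_{n-d}\le\frac{2^r}{r+1}\prod_{j=1}^r\Re\lambda_j.
\]
\end{cor}

The special cases correspond to $f(x)=|x|$, $\tan^2x$ and $-\log\cos x$. They
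use (\ref{eGamma}), the equality $\sigma_{n-d}=\prod|\lambda_j|$, and the
identities $\sum_j\tan^2\gamma_j=r(r-1)/3$ and
$\prod_j\cos\gamma_j=(r+1)/2^r$. Thus, although one eigenvalue can come
arbitrarily close in angle to the imaginary axis as $n$ grows, the mean
absolute argument always stays below $45^\circ$.

Next, we count the eigenvalues that produce weakly damped oscillations of the
system $\dot x=-Lx$ or of the Markov chain with generator $-L$.

\begin{cor}\label{cCount}
Let $0<\theta<\pi/2$. If $L$ has $k\ge1$ nonzero eigenvalues with
$\arg\lambda\ge\pi/2-\theta$, then
\[
n\ge r+1\ge\frac{\pi(k+1)}{2\theta}.
\]
Hence fewer than $4\theta n/\pi$ nonzero eigenvalues satisfy
$|\arg\lambda|\ge\pi/2-\theta$.
\end{cor}

Indeed, (\ref{eMain}) gives
$k(\pi/2-\theta)\le k\pi/2-\pi k(k+1)/(2r+2)$. The uniform cycle has
$2\lfloor\theta n/\pi\rfloor$ such eigenvalues, so the order $\theta n$ is
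correct.

Finally, the theorem gives necessary conditions in the nonnegative inverse
eigenvalue problem.

\begin{cor}\label{cNonneg}
Let $P$ be a nonnegative $n\times n$ matrix with spectral radius $\rho$. Any
$k$ eigenvalues $\mu_1,\dots,\mu_k$ of $P$ that differ from $\rho$ satisfy
\[
\sum_{j=1}^k\arg(\rho-\mu_j)\le\frac{\pi k(n-1-k)}{2n}.
\]
The bound is attained by the cyclic permutation matrix.
\end{cor}

\begin{pf}{Corollary~\ref{cNonneg}}
Step~2 of the proof of Theorem~\ref{tMain} applies to $\rho I-P$. It uses only
that the off-diagonal entries are nonpositive and that the real eigenvalues
are nonnegative. It yields (\ref{eMain}), where $r\le n-1$ is the number of
eigenvalues of $P$ other than $\rho$. The right-hand side of (\ref{eMain})
increases with $r$.
\end{pf}

Applied to the powers $P^q$ of a stochastic matrix, Corollary~\ref{cNonneg}
also restricts the eigenvalues near the $q$th roots of unity.

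\begin{rem}{\rm
The new conditions do not follow from (\ref{eDD}) and the Newton inequalities
that Holtz \cite{Ho} proved for M-matrices. Consider the five numbers $0$,
$e^{\pm i\alpha}$, $Re^{\pm i\beta}$ with $\alpha=44^\circ$ and
$\beta=30^\circ$. They satisfy (\ref{eDD}). As $R\to\infty$, their elementary
symmetric functions are $\sigma_1\sim\sqrt3R$, $\sigma_2\sim R^2$,
$\sigma_3\sim2R^2\cos\alpha$, $\sigma_4=R^2$ and $\sigma_5=0$. So the Newton
inequalities $\sigma_1^2\ge\frac52\sigma_2$, $\sigma_2^2\ge2\sigma_1\sigma_3$
and $\sigma_3^2\ge2\sigma_2\sigma_4$ hold for large $R$. But
$\alpha+\beta>72^\circ$, and by (\ref{eMain}) with $r=4$ and $k=2$ these
numbers are not a Laplacian spectrum.
}\end{rem}

\section{A concluding remark}

The forest numbers $\sigma_k$ determine the Laplacian spectrum, but the bounds
on its arguments came from a different count, that of the spanning trees of
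the balanced digraph by their number of reversed arcs. The cycle is extremal
because for it this count is constant, which is the limiting case of
log-concavity. Theorem~\ref{tMain} determines the convex hull of all lists of
arguments of a given length, taken in all orders: it is the convex hull of the
permutations of $\gamma^{(r)}$. It does not say which points of this hull
occur. In particular, we do not know the best constant, between $2$ and $4$,
in the bound $4\theta n/\pi$ of Corollary~\ref{cCount}.

\end{document}
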